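\documentclass[aps,prd,12pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact self-consistent extreme black holes in semiclassical gravity with a quantized massive field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the four-dimensional semiclassical Einstein--Maxwell equations have static, asymptotically flat black hole solutions of zero temperature. The source is the full renormalized stress-energy tensor of a massive, conformally coupled scalar field, evaluated in the ground state of the corrected geometry itself. Neither the expansion in $\hbar$ nor the expansion in the inverse mass is truncated. Under explicit conditions on the curvature-squared couplings, which exclude tachyons in flat space, a solution exists for every sufficiently large horizon radius. The metric and the stress-energy tensor are regular for an observer who falls through the degenerate horizon. When the Weyl-squared coupling vanishes, the mass and charge obey $M=Q-17G_N\hbar/(317520\pi m^2Q^3)+O(Q^{-4})$, so that $M<Q$ holds for exact solutions.
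\end{abstract}
\maketitle

\section{Introduction}

Whether a black hole can keep zero temperature once its vacuum polarization is allowed to gravitate has been debated for a long time. Anderson, Hiscock and Taylor \cite{aht} concluded from a first-order calculation that macroscopic extreme black holes (EBH) are absent. Lowe \cite{lowe} showed that a degenerate horizon survives at first order if the parameters are adjusted (see also \cite{aht2}). His argument needs the stress-energy tensor (SET) to be regular on the horizon. For massive fields Matyjasek and Zaslavskii \cite{mz} verified this for a generic EBH, using the leading DeWitt--Schwinger term and a power series near the horizon. They also found $M<Q$ at first order, and they stressed that a consistent treatment must start from the corrected geometry.

These results, like the near-horizon series solutions of \cite{tha}, concern an approximate SET and do not produce a solution in the whole exterior. The exact SET has been studied numerically on the fixed extreme Reissner--Nordstr\"om (RN) background \cite{ahl,abopt}, and the latter work also solves the backreaction equations at first order. Nonlinear backreaction on EBH has been treated in two-dimensional reductions \cite{triv,bf}. Existence theorems for the full four-dimensional equations are available in cosmology \cite{ps,mps} and for homogeneous static universes \cite{sanders}. We know of none for an EBH, and the purpose of this paper is to give one.

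We consider a neutral scalar field of mass $m>0$ with coupling $\xi=1/6$, and the equations
\begin{equation}
G_{\mu\nu}+\beta H^{(1)}_{\mu\nu}-\alpha H^{(2)}_{\mu\nu}
=8\pi G_N\left(T^{(em)}_{\mu\nu}+T_{\mu\nu}\right),\qquad \hbar=c=1. \label{see}
\end{equation}
Here $H^{(1)}$ and $H^{(2)}$ are the variational derivatives of $\int R^2$ and $\int C_{\mu\nu\rho\sigma}C^{\mu\nu\rho\sigma}$ with respect to $g^{\mu\nu}$. The tensor $T_{\mu\nu}$ is the exact SET in the DeWitt--Schwinger renormalization, that is, the quantity approximated in \cite{mz}. We assume
\begin{equation}
\alpha\ge0,\qquad \beta>\frac{G_N}{2160\pi}. \label{hyp}
\end{equation}

\medskip\noindent{\bf Theorem.} {\it Assume (\ref{hyp}) and fix an integer $k\ge0$. For every sufficiently large $L$, Eq.~(\ref{see}) has a solution
\begin{equation}
ds^2=-f(x)dt^2+\frac{dx^2}{f(x)}+r(x)^2d\Omega^2,\qquad x>0, \label{metric}
\end{equation}
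with a Coulomb field of charge $Q$ and the scalar field in its ground state, such that:

(i) $f$ and $r$ are smooth and positive. They differ from $x^2/(L+x)^2$ and $L+x$ by factors $1+O(L^{-2})$, uniformly in $x$. The metric is asymptotically flat with finite mass $M$.

(ii) $f,r\in C^{k+4}[0,\infty)$, $r(0)=L$ and $f(0)=f'(0)=0<f''(0)$. In ingoing Eddington--Finkelstein coordinates the metric is $C^{k+4}$ and $T_{\mu\nu}$ is $C^k$ up to the degenerate horizon $x=0$.

(iii) If $\alpha=0$, then
\begin{equation}
M=Q-\frac{17G_N}{317520\,\pi\, m^2Q^3}+O(Q^{-4}). \label{MQ}
\end{equation}}

Here $M$ and $Q>0$ are measured in units of length. The coefficient in (\ref{MQ}) is the one found perturbatively in \cite{mz}. What is new is the existence of the solutions to which it applies.

There are two obstacles. First, the SET is nonlocal and depends on four derivatives of the metric with an additional logarithm, so iteration in $\hbar$ loses derivatives at each step. We invert the linear part of the SET together with the Einstein tensor. The logarithmic structure is familiar from the linearized theory \cite{hor,gmmps}, and its inversion is also the key step of \cite{mps}. Second, $T^1_1-T^0_0$ must have a double zero on the horizon. We derive this for the exact SET from the symmetry of the throat.

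\section{The exact SET as a functional of the metric}

We work on the Euclidean section and put $m=1$ except in final formulas. Constants $C,c>0$ may depend on $G_N,\alpha,\beta,k$, but never on $L$.

\subsection{Definition}

Let $A=-\Delta+R/6$, and let $K_s$ be the kernel of $e^{-sA}$. For a symmetric kernel $F$, with brackets denoting the coincidence limit, put
\begin{equation}
\theta_{\mu\nu}F=[\nabla_\mu\nabla_{\nu'}F]+\tfrac16(R_{\mu\nu}-\nabla_\mu\nabla_\nu)[F]-\tfrac1{12}g_{\mu\nu}\Delta[F].
\end{equation}
As $s\to0$ one has $\theta K_s\sim\sum_{i\ge0}s^{i-3}\Theta_i$, where $\Theta_i$ is a local tensor containing $2i$ derivatives of the metric. The SET is
\begin{equation}
T=\int_0^\infty ds\,e^{-s}\Big(\theta K_s-\sum_{i\le2}s^{i-3}\Theta_i\Big). \label{T}
\end{equation}
The heat equation gives
\begin{equation}
\nabla^\mu\theta_{\mu\nu}K_s=0,\qquad g^{\mu\nu}\theta_{\mu\nu}K_s=-\partial_s[K_s]. \label{ids}
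\end{equation}
Hence $T$ is conserved and $\Theta_2$ is traceless. On a closed manifold $\delta\,{\rm Tr}\,e^{-sA}=-s\int\!\sqrt g\,\delta g^{\mu\nu}\theta_{\mu\nu}K_s$. Thus $T_{\mu\nu}=2g^{-1/2}\delta\Gamma/\delta g^{\mu\nu}$, where
\begin{equation}
\Gamma=-\frac12\int_0^\infty\frac{ds}{s}\,e^{-s}\left({\rm Tr}\,e^{-sA}-\text{its first three terms at small }s\right). \label{Gamma}
\end{equation}
The approximation of \cite{mz} is $T\approx\Theta_3$.

On closed manifolds the $\zeta$-function SET, which differs from (\ref{T}) by a combination of $\Theta_0,\Theta_1,\Theta_2$, coincides with the point-split Hadamard SET \cite{moretti}. If the manifold is altered away from a point, both tensors change at that point by $\theta$ applied to the change of the Green function. The agreement therefore extends to the open manifolds used below. For a static metric, the Green function on the section with noncompact Euclidean time is the continuation of the ground-state two-point function \cite{wald}, and this state is Hadamard \cite{fnw}. So (\ref{T}) is the ground-state SET, with the renormalization freedom carried by the constants in (\ref{see}).

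We collect all corrections to the Einstein--Maxwell equations in
\begin{equation}
{\cal S}=8\pi G_NT-\beta H^{(1)}+\alpha H^{(2)} .
\end{equation}

\subsection{Dependence on the metric}

A {\it reference manifold} is a complete smooth Riemannian four-manifold with injectivity radius at least $10$, whose curvature and first ten covariant derivatives are bounded by a fixed small constant. Examples are ${\mathbb R}^4$, the extreme RN metric of large radius, and $H^2\times S^2$ with large radii. Norms of tensors are suprema of their norms in normal coordinates on unit balls. We write $C^{i,\omega}$ for the space in which the $i$th derivatives have the modulus of continuity
\begin{equation}
\omega(\varepsilon)=\frac{\varepsilon^{1/2}}{1+|\ln\varepsilon|},\qquad 0<\varepsilon\le1 .
\end{equation}
Two properties are proved in Appendix A, uniformly in the reference manifold.

\medskip\noindent{\bf (P1)} $T$, and hence ${\cal S}$, extends covariantly to complex metrics in a fixed small $C^{4,\omega}$ ball around the reference metric. The extension is a bounded holomorphic map into the H\"older space $C^{1/2}$, and its trace is a bounded holomorphic map into $C^{\omega}$. It is {\it quasi-local}: if two such metrics, possibly on different manifolds, coincide within distance $n$ of a point, then on the unit ball around that point the difference is $O(e^{-cn})$ in these norms.

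\medskip\noindent{\bf (P2)} If $g$ lies in this ball on ${\mathbb R}^4$ and $|\partial^ig|\le C\bar r^{-i}$ for $i\le8$, where $\bar r\ge1$, then $T=\Theta_3+O(\bar r^{-8})$. In particular ${\cal S}=O(\bar r^{-4})$.

\medskip
We shall often use the following form of the Cauchy estimates. Let $F$ be holomorphic and bounded by $N$ on a ball of a H\"older or $C^i$ space. Suppose that $F$ changes by at most $Ne^{-cn}$ when its argument is changed only at distance greater than $n$ from a given point. Then, on a smaller ball,
\begin{equation}
|{\rm D}^iF(h_1,\dots,h_i)|\le CN\prod_a\|h_a\|_{c_a},\qquad c_a\ge0,\quad \sum_ac_a<c, \label{cauchy}
\end{equation}
where $\|\cdot\|_{c_a}$ is the norm with the weight $e^{-c_a\,{\rm dist}}$.

To see this, split each $h_a$ by a partition of unity into pieces carried by the shells $|{\rm dist}-n_a|\le1$. Apply Cauchy's formula to $F$ minus its value with the outermost piece omitted. Each term is then bounded by $CNe^{-c\max n_a}$ times the product of the norms of the pieces, and the sum converges. The same sum defines ${\rm D}^iF$ on perturbations that grow at the allowed rates.

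\subsection{Response of flat space}

Let $0,1,2$ label the time, radial and angular directions. For a diagonal tensor with $X^2_2=X^3_3$ put
\begin{equation}
\{X\}=(X_n,X_p)=(X^1_1-X^0_0,\;X^1_1+X^2_2).
\end{equation}
Its trace is $2X_p-X_n$. Consider perturbations of flat space with this structure that depend only on $x^1=l$. Appendix B shows that in the linear approximation
\begin{equation}
\{G-{\cal S}\}={\cal P}\{G\}. \label{flat}
\end{equation}
The operator ${\cal P}$ acts on $X_n+X_p$ as the Fourier multiplier $P_2$, and on the trace as the multiplier $P_0$, where
\begin{align}
P_2(q)&=1+2\alpha q^2+\frac{G_N}{4\pi q^2}\int_0^1\!du\,J_2\big(u(1-u)q^2\big),&
J_2(y)&=\int_0^y\frac{(y-y')^2}{1+y'}dy', \label{P2}\\
P_0(q)&=1+6\beta q^2-\frac{G_N}{6\pi q^2}\int_0^1\!du\,J_0\big(u(1-u)q^2\big),&
J_0(y)&=\ln(1+y)-y+\frac{y^2}2 . \label{P0}
\end{align}
Since $0\le J_0\le y^2/2$, we have $P_0\ge1+(6\beta-G_N/360\pi)q^2$. For $\beta<G_N/2160\pi$ the function $P_0$ has a real zero, which is a tachyon.

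Under (\ref{hyp}), $P_0$ is comparable to $1+q^2$ and $P_2$ is comparable to $(1+q^2)\ln(2+|q|)$. Each derivative gains a factor $(1+|q|)^{-1}$. A function belongs to $C^{i,\omega}({\mathbb R})$ exactly when its Littlewood--Paley pieces are $O(2^{-(i+1/2)\nu}/(1+\nu))$, and for $C^{1/2}$ the last factor is absent. It follows that ${\cal P}$ is an isomorphism from ${\sf X}$ onto ${\sf Z}$, where
\begin{equation}
{\sf X}=C^{2,\omega}({\mathbb R})^2,\qquad
{\sf Z}=\{(X_n,X_p):\ X_n+X_p\in C^{1/2},\ 2X_p-X_n\in C^\omega\}.
\end{equation}
Thus ${\cal P}^{-1}$ recovers exactly the regularity that is lost in (P1).

\section{Semiclassical extreme black holes}

\subsection{Field equations}

Put
\begin{equation}
r_0=L+x,\qquad \zeta=x/r_0,\qquad l=x+L\ln(x/L),
\end{equation}
so that $r_0\partial_l=x\partial_x$. Our reference is the extreme RN metric $\zeta^2d\tau^2+dl^2+r_0^2d\Omega^2$, with $\tau,l\in{\mathbb R}$. We describe (\ref{metric}) by $Y=(Y_1,Y_2)$:
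\begin{equation}
r=r_0(1+Y_1),\qquad f=x^2(1+Y_2)/r^2 .
\end{equation}
H\"older norms of functions will refer to the variable $l$, and primes to $x$. The Einstein tensor gives
\begin{equation}
G_n=-\frac{2fr''}{r},\qquad G_p=\frac{(r^2f)''-2}{2r^2}. \label{G}
\end{equation}

It is enough to find a smooth solution of
\begin{equation}
\{G-{\cal S}\}=0. \label{red}
\end{equation}
Indeed, $E=G-{\cal S}$ is diagonal by symmetry, and (\ref{red}) says that $E^0_0=E^1_1=-E^2_2$. Conservation then gives $(r^4E^1_1)'=0$. So $E=Q^2r^{-4}{\rm diag}(-1,-1,1,1)$, which is the Coulomb term provided that the constant $Q^2$ is positive. The charge is thus determined by the solution.

Fix $l_0$, and let $\bar r=r_0(l_0)$ and $I=[l_0-1,l_0+1]$. Take as coordinates $\zeta(l_0)\tau$, $l-l_0$, and $\bar r$ times normal coordinates on the unit sphere. On a ball whose radius is a small fixed multiple of $\bar r$, the reference metric is close to $\delta_{\mu\nu}$ and its $i$th derivatives are $O(\bar r^{-i})$. We may cut the metric off to $\delta_{\mu\nu}$ outside this ball and regard it as a metric on ${\mathbb R}^4$. By (P1), this changes ${\cal S}$ near $l_0$ by $O(e^{-c\bar r})$.

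The resulting metric differs from the flat one by $O(\|Y\|_{4,\omega}+1/\bar r)$ in a norm with polynomial weight. In flat space, a perturbation $h$ of $Y$ produces $\{G\}=B\partial_l^2h$ with $B={\rm diag}(-2,\frac12)$. We apply (\ref{cauchy}) with $i=1$ to the cutoff errors, and with $i=2$ to the change of background. With (\ref{flat}) this gives
\begin{equation}
\big\|{\rm D}\{{\cal S}\}[Y]\,h+({\cal P}-1)B\partial_l^2h\big\|_{{\sf Z}(I)}
\le C\big(\|Y\|_{4,\omega}+1/\bar r\big)\|h\|_* . \label{freeze}
\end{equation}
Here $\|h\|_*$ is the $C^{4,\omega}$ norm with weight $e^{-c'|l-l_0|}$, for a small fixed $c'>0$. Likewise, by (\ref{cauchy}) in flat space, ${\cal P}-1$ is bounded from $C^{2,\omega}$ with this weight to ${\sf Z}(I)$.

\subsection{The exact SET near the horizon of a slowly varying EBH}

Fix $j=k+5$. Suppose that $Y$ is smooth on $[0,\infty)$ and that $|\partial_x^iY|\le C_ir_0^{-i}$ for all $i$, with the constants small for $i\le9$. We show that for large $L$
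\begin{equation}
|\partial_x^i\{{\cal S}\}|\le Cr_0^{-4-i}\quad(i\le j+2),\qquad
{\cal S}_n(0)={\cal S}_n'(0)=0 . \label{reg}
\end{equation}

Let $x_0$ correspond to $l_0$. By (P2) and the cutoff above, $\{{\cal S}\}(x_0)$ is holomorphic and $O(\bar r^{-4})$ on a small ball in the norm $\max_{i\le8}\sup|(x\partial_x)^iY|$. For $n\ge1$, the region $|\ln(x/x_0)|>n$ lies at distance at least $(\bar r+Ln)/2$ from $x_0$. So (\ref{cauchy}) applies on the $\ln x$ line, with $N=C\bar r^{-4}$ and with the rate $c$ replaced by $j+3$.

Let $Y^\lambda$ correspond to the functions $r(\lambda x)$ and $Y_2(\lambda x)$. Its metric is the pull-back of the original one by $(\tau,x)\mapsto(\tau/\lambda,\lambda x)$. Therefore
\begin{equation}
\{{\cal S}[Y]\}(\lambda x_0)=\{{\cal S}[Y^\lambda]\}(x_0). \label{dil}
\end{equation}
At $\lambda=1$, the derivative $\partial_\lambda^aY^\lambda$ and its $x\partial_x$ derivatives are bounded by $C\zeta^a\le C\zeta(x_0)^ae^{a|\ln(x/x_0)|}$. Differentiating (\ref{dil}) $i$ times and using (\ref{cauchy}), we get $|x_0^i\partial_x^i\{{\cal S}\}|\le C\bar r^{-4}\zeta(x_0)^i$. This is the first part of (\ref{reg}).

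For the second part take $Y$ real and let $x_0\to0$. In terms of $y=x/x_0$ and a rescaled time, the metric near $x_0$ tends to the product of a sphere and the hyperbolic plane
\begin{equation}
g_2=\rho^2(y^2d\tau^2+dy^2/y^2),\qquad \rho^2=2/f''(0).
\end{equation}
By (P1), ${\cal S}$ tends to its value on this product. That value is invariant under the isometries of $g_2$, so ${\cal S}_n(0)=0$.

In the same limit, (\ref{dil}) and (\ref{cauchy}) identify ${\cal S}_n'(0)$ with the linear response, at the point $o=(\tau=0,\,y=1)$, to a perturbation
\begin{equation}
h=b_1\,y\,\rho^2(y^2d\tau^2-dy^2/y^2)+b_2\,y\,d\Omega^2
\end{equation}
with constants $b_1,b_2$. We need the traceless part of the two-dimensional block of $\delta{\cal S}^\mu_\nu$. It has angular momentum $\pm2$ under rotations about $o$, so only the second angular harmonic of $h$ contributes.

Gauge terms ${\cal L}_Vg$ with $V$ a vector field on the hyperbolic plane do not contribute, because the background ${\cal S}^\mu_\nu$ is a constant multiple of the identity on each factor. All the fields used below grow at most like $e^{C\,{\rm dist}/L}$, so (\ref{cauchy}) extends this statement from compactly supported $V$ to them.

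Adding ${\cal L}_Vg$ with $V=b_1y^2\ln y\,\partial_y$ turns the two-dimensional part of $h$ into $ug_2$, where
\begin{equation}
u=b_1(y+2y\ln y),\qquad (\Delta_1-2)u=6b_1y ,
\end{equation}
and $\Delta_1$ is the Laplacian of the unit hyperbolic plane. In geodesic polar coordinates about $o$, the function $y=\cosh\chi+\sinh\chi\cos\vartheta$ has no second harmonic. Hence the term with $b_2$ drops out, and the second harmonic $u_2$ of $u$ is a regular solution of $(\Delta_1-2)u_2=0$.

Such second harmonics form a two-dimensional real space. It is exhausted by the divergences of the conformal Killing fields ${\rm Re}({\rm const}\cdot z^3\partial_z)$ of the Poincar\'e disc centered at $o$. These divergences solve the equation because a diffeomorphism preserves constant curvature. Thus $u_2g_2$ is pure gauge, and ${\cal S}_n'(0)=0$. By holomorphy the conclusion also holds for small complex combinations of finitely many real $Y$.

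\subsection{The self-consistent solution}

We take as unknowns
\begin{equation}
\sigma_n=-2x^2r''/r_0,\qquad \sigma_p=\tfrac12\big(x^2(1+Y_2)\big)''-1 ,
\end{equation}
and reconstruct the metric linearly:
\begin{equation}
r=r_0+\frac12\int_0^\infty\!\min(x,y)\,\frac{r_0(y)\sigma_n(y)}{y^2}\,dy,\qquad
Y_2=\frac2{x^2}\int_0^x(x-y)\sigma_p(y)\,dy . \label{rec}
\end{equation}
This builds in $r(0)=L$ and a double zero of $f$. We seek $\sigma$ in the form
\begin{equation}
\sigma=(1-\zeta)^2\Pi(\zeta)+W\tilde\sigma(l),\qquad W=\zeta^j(1-\zeta)^2 . \label{space}
\end{equation}
Here $\Pi=(\Pi_n,\Pi_p)$ is a polynomial of degree less than $j$, and $\Pi_n$ is divisible by $\zeta^2$.

Let ${\cal X}$ and ${\cal Z}$ be the spaces of such $\sigma$ with $\tilde\sigma\in{\sf X}$ and $\tilde\sigma\in{\sf Z}$, respectively. The norm is the norm of $\tilde\sigma$ plus the sum of the absolute values of the coefficients of $\Pi$. Let ${\bf P}:{\cal X}\to{\cal Z}$ be the isomorphism that fixes $\Pi$ and acts on $\tilde\sigma$ as ${\cal P}$. The main estimate is that, on a small complex ball in ${\cal X}$ independent of $L$,
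\begin{equation}
r_0^2\{G-{\cal S}\}={\bf P}\sigma+{\cal N}(\sigma),\qquad
\|{\cal N}(\sigma)\|_{\cal Z}\le C\big(\|\sigma\|+1/L\big)^2 . \label{main}
\end{equation}
We prove it in four steps.

{\it 1. Splitting of the metric.} Put $b=\frac12\int_0^\infty r_0W\tilde\sigma_n\,y^{-2}dy$, which is $O(\|\tilde\sigma\|)$. Let $Y^\flat$ be the contribution of $\Pi$ to (\ref{rec}) plus $(b\zeta(1-\zeta^j),0)$, and write $Y=Y^\flat+Y^\sharp$. Then $Y^\flat$ is smooth on $[0,\infty)$, and $|\partial_x^iY^\flat|\le C_i\|\sigma\|r_0^{-i}$.

The term with $b$ removes the part of $r-r_0$ that is linear in $x$ at the horizon. With $w=\zeta^j(1-\zeta)$, the integrals (\ref{rec}), estimated separately for $x\le L$ and $x\ge L$, give
\begin{equation}
|Y^\sharp|+r_0|\partial_lY^\sharp|\le Cw\|\tilde\sigma\| . \label{sharp}
\end{equation}
Since $r_0^2\partial_l^2=x^2\partial_x^2+(1-\zeta)x\partial_x$, the definition of $\sigma$ gives
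\begin{equation}
r_0^2B\partial_l^2Y^\sharp=W\tilde\sigma+\Lambda . \label{Lam}
\end{equation}
Here $\Lambda$ is a combination of $Y^\sharp$, $x\partial_xY^\sharp$ and $bw$ whose coefficients are polynomials in $\zeta$. Hence $|\Lambda|\le Cw\|\tilde\sigma\|$, and $\partial_l\Lambda=O(w\|\tilde\sigma\|/r_0)$ locally in $C^{1,\omega}$. In particular $\|Y\|_{4,\omega}\le C\|\sigma\|$.

{\it 2. The Einstein tensor.} By (\ref{G}),
\begin{equation}
r_0^2\{G\}=\left(\frac{(1+Y_2)\sigma_n}{(1+Y_1)^3},\ \frac{\sigma_p}{(1+Y_1)^2}\right).
\end{equation}
Multiplication by a component of $Y^\flat$ or $Y^\sharp$ is an operator on ${\cal X}$ of norm $O(\|\sigma\|)$. For $Y^\flat$ this is Taylor's formula in $\zeta$. So $r_0^2\{G\}=\sigma+O(\|\sigma\|^2)$.

{\it 3. The slowly varying part.} Equation (\ref{reg}) applies to $Y^\flat$. Since $1-\zeta=L/r_0$, Taylor's formula shows that $r_0^2\{{\cal S}[Y^\flat]\}$ belongs to ${\cal Z}$ and has norm $O(L^{-2})$. The double zero of ${\cal S}_n$ is what makes the polynomial part admissible.

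{\it 4. The remaining part.} Fix $l_0$, and let $\bar w,\bar W$ be the values of $w,W$ there. Note that $\bar w/\bar r=\bar W/L$. Let $Y^a$ be the polynomial
\[
Y^\sharp(l_0)+\partial_lY^\sharp(l_0)(l-l_0)+\tfrac12\bar r^{-2}B^{-1}\Lambda(l_0)(l-l_0)^2 ,
\]
cut off smoothly between $|l-l_0|=\bar r/4$ and $\bar r/2$. Each $(x\partial_x)^iY^a$ is $O(\bar w\|\tilde\sigma\|)$. We apply the Cauchy estimate of Sec.~III\,B to $\{{\cal S}\}$ and, through (\ref{dil}), to $x\partial_x\{{\cal S}\}$. It gives
\begin{equation}
\big\|\{{\cal S}[Y^\flat+Y^a]-{\cal S}[Y^\flat]\}\big\|_{C^1(I)}\le C\bar r^{-4}\bar w\|\tilde\sigma\| . \label{aff}
\end{equation}

The function $h=Y^\sharp-Y^a$ vanishes at $l_0$ together with its first derivative. The logarithmic $l$-derivatives of $w$, $W$ and $r_0$ are $O(1/r_0)$. Hence (\ref{Lam}) gives
\begin{equation}
B\partial_l^2h=\bar r^{-2}\bar W\left(\tilde\sigma+O(\|\tilde\sigma\|/L)\right),\qquad
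\|h\|_*\le C\bar r^{-2}\bar W\|\tilde\sigma\| , \label{h}
\end{equation}
where the error is measured in $C^{2,\omega}$ with weight $e^{-c'|l-l_0|}$. The region $|l-l_0|>\bar r/4$ is harmless, because the weight supplies a factor $e^{-c'\bar r/8}$ there.

Now integrate (\ref{freeze}) along the segment from $Y^\flat+Y^a$ to $Y$, and use (\ref{aff}) and (\ref{h}). We obtain
\begin{equation}
W^{-1}r_0^2\{{\cal S}[Y]-{\cal S}[Y^\flat]\}=-({\cal P}-1)\tilde\sigma+O\big((\|\sigma\|+1/L)\|\sigma\|\big)
\end{equation}
in ${\sf Z}(I)$, uniformly in $l_0$. Together with steps 2 and 3 this proves (\ref{main}).

The map ${\cal N}$ is bounded and its point values are holomorphic in $\sigma$. So are the coefficients of its polynomial part, being locally uniform limits of combinations of point values. Hence ${\cal N}$ is holomorphic. Cauchy's estimate on a ball of radius $\|\sigma\|+1/L$ around $\sigma$ gives
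\begin{equation}
\|{\rm D}{\cal N}(\sigma)\|\le C(\|\sigma\|+1/L). \label{lip}
\end{equation}
For large $L$, the map $\sigma\mapsto-{\bf P}^{-1}{\cal N}(\sigma)$ is therefore a contraction of a small fixed ball. It preserves real functions. Its fixed point is a real solution of (\ref{red}), unique in that ball, with $\|\sigma\|=O(L^{-2})$.

\subsection{Smoothness and regularity of the horizon}

So far $Y$ is only in $C^{4,\omega}$. To improve this we use the parameter trick of Angenent \cite{ang}. Let ${\cal F}(\lambda,Y)$ be $\{G-{\cal S}\}$ for the metric in which $\zeta(l)$ and $r_0(l)$ are replaced by $\zeta(l+\lambda)$ and $r_0(l+\lambda)$. By (P1) this is a smooth map into ${\sf Z}$, for small $\lambda$ and small $Y\in C^{4,\omega}$. By covariance, our solution satisfies ${\cal F}(\lambda,Y(\cdot+\lambda))=0$.

By (\ref{freeze}), the $Y$-derivative of ${\cal F}(\lambda,Y)-{\cal P}BY$ is uniformly close to the isomorphism ${\cal P}B(\partial_l^2-1)$. This map is therefore injective on a small ball, with an inverse that is jointly smooth in its argument and in $\lambda$. So $Y(\cdot+\lambda)\in C^{4,\omega}$ is a smooth function of $\lambda$ and of ${\cal P}BY(\cdot+\lambda)\in{\sf Z}$.

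If $Y\in C^{4+i,\omega}$, then $\lambda\mapsto Y(\cdot+\lambda)$ is of class $C^{i+1}$ in $C^{2,\omega}$, and hence in $C^{4,\omega}$. This means that $Y\in C^{5+i,\omega}$. By induction all $l$-derivatives of $Y$ are bounded. The metric is thus smooth with bounded geometry, and $T$ is the conserved ground-state SET of Sec.~II\,A.

Interpolating between (\ref{sharp}) and these bounds on unit intervals, we get $(x\partial_x)^iY^\sharp=O(x^{j-1/2})$ as $x\to0$, for every $i$. Hence $f$ and $r$ belong to $C^{j-1}[0,\infty)=C^{k+4}[0,\infty)$. The metric $-fdv^2+2dvdx+r^2d\Omega^2$ has the same regularity up to $x=0$.

On the horizon $G^1_1=-L^{-2}$, so the constant of Sec.~III\,A is
\begin{equation}
Q^2=L^2+L^4{\cal S}^1_1(0). \label{Q}
\end{equation}
By (P1), ${\cal S}^1_1(0)$ is the value on the limiting product geometry, and by (P2) it is $O(L^{-4})$. Thus $Q^2>0$ and (\ref{see}) holds. That equation expresses $T_{\mu\nu}$ through the metric and four of its derivatives, so $T_{\mu\nu}$ is $C^k$ in the ingoing coordinates. In particular, a freely falling observer measures finite energy density and stresses.

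At infinity $\sigma=O(x^{-2})$, and (\ref{rec}) gives
\[
r=L+x+I_1+O(x^{-1}),\qquad r'=1+O(x^{-2}),\qquad r^2f=x^2+2I_2x+O(\ln x).
\]
Hence $f$ and $fr'^2$ both equal $1-2M/r+o(1/r)$, with
\begin{equation}
M=L+I_1-I_2,\qquad I_1=\frac12\int_0^\infty\frac{r_0\sigma_n}{x}dx,\qquad I_2=\int_0^\infty\sigma_p\,dx . \label{M}
\end{equation}
This proves parts (i) and (ii) of the Theorem.

\section{Mass, charge and the quantum-corrected throat}

\subsection{The relation between mass and charge}

Let $\alpha=0$. On the RN background $H^{(1)}=0$, so ${\cal S}=8\pi G_N\Theta_3+O(r_0^{-8})$. The tensor $\Theta_3$ for this background is given in Appendix B of \cite{mz}, following \cite{mat}. With $u=r_0/L$ and $N_0=(30240\pi^2L^6)^{-1}$, it has
\begin{align}
(\Theta_3)_n&=N_0u^{-12}(u-1)^2(522u^2-1632u+1692),\nonumber\\
(\Theta_3)_p&=N_0u^{-12}(-954u^4+5136u^3-9984u^2+8424u-2622), \label{th3}
\end{align}
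and $(\Theta_3)^1_1=8N_0$ at $u=1$.

Put $\sigma^{(1)}=8\pi G_Nr_0^2\{\Theta_3\}$, which has norm $O(L^{-4})$. The argument of Sec.~III\,B also applies to the remainder in (P2), with $\bar r^{-8}$ in place of $\bar r^{-4}$. It gives ${\cal N}(0)=-\sigma^{(1)}+O(L^{-6})$. By (\ref{lip}), $\sigma={\bf P}^{-1}\sigma^{(1)}+O(L^{-5})$.

The operator ${\cal P}-1$ is quasi-local and annihilates constants, and the $l$-derivatives of $\tilde\sigma^{(1)}$ are $O(L^{-5})$. Therefore $\sigma=\sigma^{(1)}+O(L^{-5})$ in ${\cal X}$.

The integrals in (\ref{M}) are bounded by $CL\|\sigma\|$. In (\ref{Q}), the two radii of the limiting product are $L(1+O(L^{-4}))$, so ${\cal S}^1_1(0)=64\pi G_NN_0+O(L^{-8})$. Inserting (\ref{th3}), we find, in units of $4\pi G_NN_0L^3$ and with errors $O(L^{-4})$,
\begin{equation}
I_1=\frac{613}{70},\qquad I_2=\frac{122}{105},\qquad Q-L=8 .
\end{equation}
Since $\frac{613}{70}-\frac{122}{105}-8=-\frac{17}{42}$, this proves (\ref{MQ}) and completes the proof of the Theorem.

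\subsection{The Bertotti--Robinson limit}

By (P1) we may pass to the limit $x\to0$ in (\ref{see}). The throat $AdS_2\times S^2$, with radii $\rho$ and $L$, is therefore itself an exact solution with the same charge. Solutions of this type are known \cite{ks,mz}. Here they are realized as the throats of asymptotically flat solutions.

The trace of (\ref{see}) reads $2\rho^{-2}-2L^{-2}=8\pi G_NT^\mu_\mu$. If $[K_s]\sim(4\pi s)^{-2}\sum a_is^i$, then (\ref{ids}) gives $16\pi^2T^\mu_\mu=-a_3-2a_4+O(L^{-10})$. For $\rho=L$ the series is the product of $1+z/3+z^2/15+4z^3/315+z^4/315+\dots$ at $z=\pm s/L^2$. Hence $a_3=0$ and $a_4=11/(4725L^8)$ for equal radii, and
\begin{equation}
\frac1{\rho^2}-\frac1{L^2}=-\frac{11G_N}{9450\,\pi\,m^4L^8}+O(L^{-10}).
\end{equation}
The equality $\rho=L$ found in \cite{mz} is thus a feature of the leading approximation, as was observed at the next perturbative order in \cite{mt}.

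\section{Concluding remarks}

We have shown that macroscopic black holes of zero temperature exist as exact solutions of semiclassical gravity with a massive, conformally coupled scalar field. They are regular on the horizon and approach the extreme RN metric as their size grows. For $\alpha=0$ they have $M<Q$, a range in which the classical RN metric has no horizon. The coupling $\beta$ does not enter (\ref{MQ}) at the order displayed.

The result has definite limits. It concerns the exterior up to and including the horizon, and says nothing about the interior or about stability. The order of differentiability on the horizon is arbitrary, but the least admissible radius depends on it.

The value $\beta=0$ is not covered, although the threshold in (\ref{hyp}) is only a small fraction of the Planck area. Below the threshold $P_0$ has a real zero, and ${\cal P}$ is not invertible. For $\xi\ne1/6$ the trace of $\Theta_2$ does not vanish, and the proof does not apply. Spinor and vector fields, which \cite{mz} includes at leading order, and massless fields are not treated here.

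\appendix
\section{Proof of (P1) and (P2)}

{\it 1. A single scale.} Let $i=3$ or $4$, and let $g$ be a complex metric that is $C^i$-close to the reference. The form of $A+1$ is coercive on $H^1$. It remains coercive after conjugation by $e^{c\psi}$, for bounded $\psi$ with $|\nabla\psi|\le1$ and small $c$ \cite{ct}. So ${\cal G}=(A+1)^{-1}$ is holomorphic in $g$ and bounded from $L^2$ to $H^1$, also with these weights.

Let $g$ and $\tilde g$ coincide on a ball $B_n$ with $n\ge3$. Let $\kappa$ be a cutoff supported in $B_n$ and equal to $1$ on $B_{n-1}$. Then
\[
\kappa{\cal G}-\tilde{\cal G}\kappa=\tilde{\cal G}[A,\kappa]{\cal G}.
\]
It follows that ${\cal G}^a-\tilde{\cal G}^a=O(e^{-cn})$ on $L^2(B_2)$ for $a\le6$.

The interior $L^p$ and Schauder estimates, used three times in succession, give
\begin{equation}
\|u\|_{C^{i-1,1/2}(B_1)}\le C\sum_{a\le3}\|(A+1)^au\|_{L^2(B_2)} .
\end{equation}
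The operator $A$ is symmetric in the bilinear pairing $\int\!\sqrt g\,uv$. By duality, the derivatives of a delta function up to order $i-1$ can therefore be written as $\sum_{a\le3}(A+1)^af_a$, with $f_a$ bounded in $L^2(B_2)$.

We use this in both variables. The kernel of ${\cal G}^6$ has $i-1$ bounded continuous derivatives in each variable, and those of ${\cal G}^6-\tilde{\cal G}^6$ are $O(e^{-cn})$ on $B_1\times B_1$. Being holomorphic in $g$ as a distribution and bounded in these norms, the kernel is holomorphic in them. Consequently $\Phi[g]=\theta{\cal G}^6$ is a bounded, holomorphic and quasi-local map from $C^i$ to $C^{i-3}$.

{\it 2. Decomposition into scales.} Put
\[
\Phi_\varepsilon=\varepsilon^{-6}\theta(A+\varepsilon^{-2})^{-6},\qquad \varphi_{2a}=(a+2)!\,\Theta_a/5! .
\]
We have $(A+\lambda)^{-6}=\frac1{5!}\int_0^\infty s^5e^{-s(A+\lambda)}ds$ and $\frac5{5!}\int_1^\infty(\lambda-1)^4s^5e^{-\lambda s}d\lambda=e^{-s}$. So for smooth real metrics (\ref{T}) becomes
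\begin{equation}
T=10\int_0^1(1-\varepsilon^2)^4\,(U_\varepsilon-\varphi_4)\,\frac{d\varepsilon}{\varepsilon},\qquad
U_\varepsilon=\frac{\Phi_\varepsilon-\varphi_0-\varepsilon^2\varphi_2}{\varepsilon^4}. \label{scales}
\end{equation}
We use (\ref{scales}) as the definition for complex $g\in C^{4,\omega}$.

Up to normalization, $\Phi_\varepsilon$ is $\Phi$ for the metric $\varepsilon^{-2}g$, and the rescaled reference is again a reference manifold. If two metrics coincide on $B_n$, their local terms in (\ref{scales}) cancel on $B_1$. By step 1 with $i=4$, the difference of their SETs is bounded in $C^1(B_1)$ by $C\int_0^1\varepsilon^{-6}e^{-cn/\varepsilon}d\varepsilon=O(e^{-cn})$. This proves quasi-locality. By cutting off the metric in a normal chart, it also reduces the remaining assertions to ${\mathbb R}^4$.

{\it 3. Small scales.} On ${\mathbb R}^4$ we have $\Phi_\varepsilon(z)=\Phi[g(z+\varepsilon\,\cdot)](0)$. Expand $g(z+\varepsilon y)$ to fourth order in $\varepsilon$. The remainder is $O(\varepsilon^4\omega(\varepsilon))$ in $C^3$ with a polynomial weight in $y$. Taylor's formula for $\Phi$ at the constant metric $g(z)$, together with (\ref{cauchy}), gives an expansion of $\Phi_\varepsilon$ with the same error.

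Its coefficients are polynomials in the derivatives of $g$ at $z$, depending holomorphically on $g(z)$. Odd orders vanish by the reflection $y\to-y$. The even ones equal $\varphi_{2a}$ for smooth real $g$, and hence for all $g$.

Similarly, $\partial\Phi_\varepsilon(z)={\rm D}\Phi[g(z+\varepsilon\,\cdot)]\,(\partial g)(z+\varepsilon\,\cdot)$. Since $\partial g\in C^{3,\omega}$, this equals $\partial\varphi_0+\varepsilon^2\partial\varphi_2+O(\varepsilon^3\omega(\varepsilon))$. Thus
\begin{equation}
|U_\varepsilon-\varphi_4|\le C\omega(\varepsilon),\qquad |\partial U_\varepsilon|\le C\omega(\varepsilon)/\varepsilon,\qquad \|\varphi_4\|_{C^\omega}\le C. \label{U}
\end{equation}

For two points at distance $\delta<1$, split the integral (\ref{scales}) at $\varepsilon=\delta$. By (\ref{U}), the difference of the values of $T$ is at most
\begin{equation}
C\int_0^\delta\omega(\varepsilon)\frac{d\varepsilon}\varepsilon
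+C\int_\delta^1\Big(\frac{\delta\,\omega(\varepsilon)}{\varepsilon}+\omega(\delta)\Big)\frac{d\varepsilon}\varepsilon
\le C\omega(\delta)(1+|\ln\delta|)=C\delta^{1/2}.
\end{equation}
The logarithm comes only from $\varphi_4$. This tensor is traceless, so for the trace the bound is $C\omega(\delta)$. The integral converges uniformly in $g$, so $T$ is holomorphic. This proves (P1). The proof works equally well with any exponent in $(0,1)$ in place of $1/2$.

{\it 4. Slowly varying metrics.} Under the hypothesis of (P2), the expansion of step 3 continues through order seven, with remainder $O((\varepsilon/\bar r)^8)$. Hence $U_\varepsilon-\varphi_4=\varepsilon^2\Theta_3+O(\varepsilon^4\bar r^{-8})$. Since $10\int_0^1(1-\varepsilon^2)^4\varepsilon\,d\varepsilon=1$, (P2) follows.

\section{The multipliers $P_2$ and $P_0$}

The form factors below are special cases of known ones \cite{bv,cz}. We derive them to fix signs and normalization.

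In flat space ${\rm D}{\cal S}$ is translation invariant and quasi-local. It is continuous under mollification, by (P1) with a smaller exponent. It is therefore determined by its action on plane waves. For these we compute (\ref{Gamma}) to second order, per unit volume, on tori whose size tends to infinity.

A wave in the direction $l$ with $q\ne0$ is the sum of a transverse traceless part, a conformal part and a gauge part. The first has $2G_p-G_n=0$ and the second has $G_n+G_p=0$. They do not mix, by rotational symmetry.

Put $F(sq^2)=\int_0^1e^{-u(1-u)sq^2}du$, and let $F_3$ be $F$ minus its Taylor polynomial of degree two. Terms in the heat trace that are polynomials of degree at most two in $q^2$ are removed by the subtraction in (\ref{Gamma}), and we omit them. Squares of perturbations denote mean squares.

{\it Spin 2.} Take $g_{ab}=(e^h)_{ab}$, with $h(l)$ traceless and $a,b$ in the three transverse directions. The first-order perturbation of $A$ is $V=-h_{ab}k_ak_b$. With $A_0=-\Delta$ the flat operator, the second-order Duhamel term is
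\[
\frac{s^2}2\int_0^1du\,{\rm Tr}\,Ve^{-usA_0}Ve^{-(1-u)sA_0}=\frac{h_{ab}h_{ab}}{4(4\pi s)^2}F(sq^2).
\]
Three differentiations in $y$ show that
\[
\int_0^\infty s^{-3}e^{-s}\big(e^{-ys}-1+ys-\tfrac12y^2s^2\big)ds=-\tfrac12J_2(y).
\]
Hence $\Gamma=(256\pi^2)^{-1}h_{ab}h_{ab}\int_0^1J_2\,du$. The Euclidean action $-(16\pi G_N)^{-1}\int(R+\beta R^2-\alpha C^2)$ contributes $(64\pi G_N)^{-1}q^2(1+2\alpha q^2)h_{ab}h_{ab}$. Dividing the sum by the Einstein term gives (\ref{P2}).

{\it Spin 0.} For $g=e^{2\phi}\delta$, the operator $A$ is unitarily equivalent to $e^{-\phi}A_0e^{-\phi}$. The first-order perturbation has matrix elements $-\hat\phi\,(a+b)$, where $a=k^2$ and $b=(k+q)^2$.

The second-order term of ${\rm Tr}\,\Psi(A)$ contains $(a+b)^2(\Psi'(a)-\Psi'(b))/(a-b)$. Up to terms that give polynomials in $q^2$, this equals $4(a^2\Psi'(a)-b^2\Psi'(b))/(a-b)$. For $\Psi=e^{-sa}$ we have $a^2\Psi'=s\,\partial_s^2(\Psi'/s)$.

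An ordinary potential $\phi$ would contribute $\frac12s^2(4\pi s)^{-2}\phi^2F$. The heat trace therefore contains $2(4\pi)^{-2}\phi^2\,s\,\partial_s^2(F/s)$. Two integrations by parts give
\[
\Gamma=-\frac{\phi^2}{16\pi^2}\int_0^\infty\frac{ds}{s}\,e^{-s}F_3=\frac{\phi^2}{16\pi^2}\int_0^1J_0\,du .
\]
The classical action contributes $-6(16\pi G_N)^{-1}q^2(1+6\beta q^2)\phi^2$, and (\ref{P0}) follows.

As a check, at small $q$ the two results reduce to $q^6h_{ab}h_{ab}/(107520\pi^2)$ and $q^6\phi^2/(6720\pi^2)$. These agree with the coefficients $c_1^{(0)}$ and $c_2^{(0)}$ in Table I of \cite{mz} at $\xi=1/6$.

\end{document}
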